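\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ii}{\mathbf i}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\rH}{\mathrm H}
\newcommand{\G}{\mathbb G}
\newcommand{\T}{\mathbb T}
\newcommand{\err}{\Big(1+O\Big(\frac1r\Big)\Big)}

\begin{document}
\title{\bf A short proof of the asymptotic expansions\\ of relative quantum invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
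Wong and Yang found the leading terms, at small angles, of the relative Reshetikhin-Turaev invariants, the relative Turaev-Viro invariants and the discrete Fourier transforms of quantum $6j$-symbols. Their proof starts from three earlier saddle point analyses. We derive all three expansions directly from the state sums. Once the colors are centered, the three invariants are instances of a single cosine transform, which is evaluated by two applications of an elementary form of Laplace's method. The estimates are uniform in the colors. The computation also corrects a numerical constant in the third expansion.
\end{abstract}

\section{Introduction}

Volume Conjectures predict that hyperbolic volume governs the exponential growth of quantum invariants. The first one concerns the colored Jones polynomials \cite{K,MM}. Chen and Yang \cite{CY} formulated versions for the Reshetikhin-Turaev and Turaev-Viro invariants at $q=e^{2\pi\ii/r}$, where $\ii=\sqrt{-1}$ and $r$ is odd. Relative versions, in which the colors prescribe cone angles or dihedral angles, were introduced in \cite{WY2,Y,BY}.

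The coefficient of the exponential is also expected to be geometric. For a closed hyperbolic manifold it should be given by the adjoint twisted Reidemeister torsion \cite{O,GRY}. Wong and Yang \cite{WY} stated the corresponding conjectures for the three relative invariants and proved them for small angles. They take from \cite{WY2,Y,BY} three estimates, each obtained by Poisson summation and a saddle point analysis of the Fourier coefficients, and convert the resulting Hessians and amplitudes into geometric quantities. The Reshetikhin-Turaev expansion has since been extended to further fillings and to larger angles by Pandey and Wong \cite{PW}, Shen \cite{S}, and Meng, Wu, Yang and Yang \cite{MWYY}. These works also analyze the Fourier coefficients, and the last two add a reflection estimate obtained from the $b$-$6j$ symbols.

In this paper we give one short proof of the three theorems of \cite{WY}, stated below as Theorems \ref{main1}, \ref{main2} and \ref{main3}. We use neither the lemmas of \cite{WY} nor the asymptotic estimates of \cite{WY2,Y,BY}. The idea is to sum in two steps. The first step replaces a single $6j$-symbol, with exponentially small error, by a holomorphic function of its centered colors. The second step takes the cosine transform of a product of these functions. Both steps are cases of Lemma \ref{laplace}. After the first step the phase is already the volume, so the geometric meaning of each term can be read off from the Schl\"afli formula. Besides the state sums and a standard bound on quantum factorials, we quote the volume formulas for tetrahedra, standard facts on deformations of hyperbolic structures, and the torsion formulas of \cite{WY3}. The last of these are needed only to recognize a product of determinants as a torsion, as in \cite{WY}.

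Several ingredients have earlier sources. That the terms of the $6j$-symbol have a constant sign is due to Costantino \cite{C}. The Gram determinant in its asymptotics, and the identity in Lemma \ref{gram}, are due to Chen and Murakami \cite{CM}, building on \cite{MY}. The inequality in Lemma \ref{max} is due to Belletti, Detcherry, Kalfagianni and Yang \cite{BDKY} (see \cite{PW} for strict estimates); we keep their decomposition and replace their search for critical points by concavity. The function in Lemma \ref{factorial} is a form of Faddeev's quantum dilogarithm \cite{F}. Centered colors and midpoint interpolation also appear in \cite{S}, and \cite[Remark 1.5]{MWYY} observes that centering accounts for the holonomy factor in Theorem \ref{main1}.

Throughout, $r$ is odd and colors lie in $\{0,\dots,r-2\}$. We put $\mu_k=1$ or $\mu_k=-1$ according as the $k$-th color is greater or less than $r/2$. Each theorem asserts that there is a $\theta_0>0$ such that the expansion holds as $r\to\infty$, uniformly over all colorings whose angles $\theta_k$ are less than $\theta_0$. This includes every sequence of colorings with sufficiently small limiting angles.

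\subsection{Asymptotic expansion of the relative Reshetikhin-Turaev invariants}

Let $L$ be a framed link with $n$ components in a closed oriented $3$-manifold $M$, colored by $\mathbf a$. Put $\theta_k=|4\pi a_k/r-2\pi|$. Let $M_\theta$ be the hyperbolic cone manifold with singular locus $L$ and cone angles $\theta$, and let $\rho$ be its holonomy. Write $\rH(\cdot)$ for the logarithmic holonomy. The meridians $\mathbf m=(m_k)$ and the framing curves $\gamma_k$ are oriented so that $\rH(m_k)=\ii\theta_k$ and $m_k\cdot\gamma_k=1$. As in \cite{WY}, the invariant is normalized as in \cite{WY2}.

\begin{theorem}[{\cite[Theorem 1.2]{WY}}]\label{main1}
Let $(M,L)$ be obtained from a fundamental shadow link by a change-of-pair operation. For small cone angles,
\[
\mathrm{RT}_r(M,L,\mathbf a)=C\,\frac{e^{\frac12\sum_k\mu_k\rH(\gamma_k)}}{\sqrt{\pm\T_{(M\setminus L,\mathbf m)}([\rho])}}\,e^{\frac r{4\pi}(\Vol(M_\theta)+\ii\CS(M_\theta))}\err .
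\]
Here $\CS$ and the square root are chosen continuously in $\theta$, and $C$ has norm $1$ and is independent of the coloring, hence of the geometric structure.
\end{theorem}

\subsection{Asymptotic expansion of the relative Turaev-Viro invariants}

Let $N$ be an ideally triangulated compact $3$-manifold with non-empty boundary and Euler characteristic $\chi$, and color its set of edges $E$ by $\mathbf b$. Put $\theta_k=|4\pi b_k/r-2\pi|$. Let $N_\theta$ be the hyperbolic polyhedral metric with cone angles $\theta$, and let $l_k$ be its edge lengths. Let $M$ be the double of $N$ with the doubled edges removed, $\mathbf m$ the meridians of these edges, and $\rho$ the holonomy of the doubled metric.

\begin{theorem}[{\cite[Theorem 1.4]{WY}}]\label{main2}
For small cone angles,
\[
\mathrm{TV}_r(N,E,\mathbf b)=\frac{(-1)^{\chi\frac{r+1}2}\,2^{\operatorname{rank}\rH_2(N;\mathbb Z_2)}}{(4\pi)^{\chi}}\,\frac{e^{-\sum_k\mu_kl_k}}{\sqrt{|\T_{(M,\mathbf m)}([\rho])|}}\,r^{\frac32\chi}e^{\frac r{2\pi}\Vol(N_\theta)}\err .
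\]
\end{theorem}

This is the formula of \cite{WY} with the choice of $\sqrt{\pm\T}$ made explicit; see the end of Section \ref{secTV}.

\subsection{Asymptotic expansion of the discrete Fourier transforms of quantum $6j$-symbols}

Let $(I,J)$ be a partition of $\{1,\dots,6\}$ and let $(\mathbf b_I,\mathbf a_J)$ be six colors. Put $\theta_i=|2\pi b_i/r-\pi|$ for $i\in I$ and $\theta_j=|2\pi a_j/r-\pi|$ for $j\in J$. Let $\Delta_\theta$ be the deeply truncated tetrahedron of type $(I,J)$ with these dihedral angles, and let $l_k$ be its edge lengths. Let $n(\mathbf a_J)$ be the number of $3$-admissible colorings of the tetrahedron that are congruent to $\mathbf a_J$ modulo $2$ on $J$.

\begin{theorem}[{cf.\ \cite[Theorem 1.6]{WY}}]\label{main3}
For small dihedral angles,
\[
\widehat{\mathrm Y}_r(\mathbf b_I;\mathbf a_J)=C\,\frac{e^{-\sum_k\mu_kl_k}}{\sqrt{-\det\big(\frac{\partial\theta_i}{\partial l_{i'}}\big)_{i,i'\in I}\det\G(l_I,\ii\theta_J)}}\,r^{\frac{3|I|-6}2}e^{\frac r\pi\Vol(\Delta_\theta)}\err ,
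\]
where the square root is positive and $C=(-1)^{|I|\frac{r+1}2}\,2\pi^2(4\pi)^{-|I|}\,n(\mathbf a_J)$.
\end{theorem}

\begin{remark}
The constant printed in \cite[Conjecture 1.5]{WY} is $2^{|I|/2}$ times ours, up to a fourth root of unity, and needs this correction. The potential used there contains two copies of the potential of a tetrahedron. This multiplies the Hessian determinant by $2^{|I|}$, a factor that is missing from \cite[Lemma 5.2]{WY}. As for the phase, when $I=\emptyset$ the invariant is a positive number.
\end{remark}

\section{Preliminaries}

\subsection{Adjoint twisted Reidemeister torsion and Gram matrices}

For a $3$-manifold $X$ with toroidal boundary and a system $\mathbf m$ of simple closed curves, one on each torus, $\T_{(X,\mathbf m)}([\rho])$ denotes Porti's adjoint twisted Reidemeister torsion \cite{P}. It is defined up to sign at generic characters, which include those of the cone metrics considered here. The Gram matrix function is
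\[
\G(z_1,\dots,z_6)=\begin{bmatrix}
1&-\cosh z_1&-\cosh z_2&-\cosh z_6\\
-\cosh z_1&1&-\cosh z_3&-\cosh z_5\\
-\cosh z_2&-\cosh z_3&1&-\cosh z_4\\
-\cosh z_6&-\cosh z_5&-\cosh z_4&1
\end{bmatrix},\qquad \det\G(0)=-16 .
\]
If the edges of tetrahedra $\Delta_1,\dots,\Delta_c$ are labeled by indices in $\{1,\dots,n\}$ and $x$ is an $n$-tuple, we write $x_{(s)}$ for the $6$-tuple that $x$ induces on $\Delta_s$.

\begin{theorem}[{\cite[Theorems 1.1 and 1.4]{WY3}}]\label{torsion}
\leavevmode
\begin{enumerate}[(1)]
\item Let $X$ be the complement of a fundamental shadow link built from $c$ tetrahedra, with meridians $u=(u_k)$. For a system of curves $\mathbf m$ and a generic character in the component of the complete structure,
\[
\T_{(X,\mathbf m)}([\rho])=\pm2^{3c}\det\Big(\frac{\partial\rH(m_k)}{\partial\rH(u_{k'})}\Big)\prod_{s=1}^c\sqrt{\det\G\big(\tfrac12\rH(u)_{(s)}\big)} .
\]
\item In the setting of Theorem \ref{main2}, if the triangulation has $c$ tetrahedra, then
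\[
\T_{(M,\mathbf m)}([\rho])=\pm\ii^{3|E|}\,2^{3c-|E|}\det\Big(\frac{\partial\theta_k}{\partial l_{k'}}\Big)\prod_{s=1}^c\sqrt{\det\G(l_{(s)})} .
\]
\end{enumerate}
\end{theorem}

\subsection{Quantum $6j$-symbols}

Put $h=2\pi/r$, $\epsilon=(-1)^{(r+1)/2}$, $[n]=\sin(nh)/\sin h$ and $[n]!=[1]\cdots[n]$. The \emph{triples} of a tetrahedron are $123,156,246,345$, and its \emph{quadruples} are $1245,1346,2356$. For a $6$-tuple $\mathbf a$ of colors, let $T_1,\dots,T_4$ and $Q_1,Q_2,Q_3$ be the half-sums of $\mathbf a$ over the triples and the quadruples, and put $Q_4=r-2$. Then $\mathbf a$ is \emph{$r$-admissible} if the $T_i$ are integers and $T_i\leqslant Q_j$ for all $i,j$. Its quantum $6j$-symbol is
\begin{equation}\label{6j}
\langle\mathbf a\rangle=\prod_{i=1}^4\big(\ii^{-T_i}\Theta_i\big)\sum_{k=\max T_i}^{\min Q_j}\frac{(-1)^k[k+1]!}{\prod_{i=1}^4[k-T_i]!\prod_{j=1}^3[Q_j-k]!},
\end{equation}
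where, if the $i$-th triple has colors $a,a',a''$,
\[
\Theta_i=\sqrt{[T_i-a]!\,[T_i-a']!\,[T_i-a'']!\,/\,[T_i+1]!},\qquad\text{with }\sqrt{-t}=\ii\sqrt t\text{ for }t>0 .
\]
We put $\langle\mathbf a\rangle=0$ if $\mathbf a$ is not $r$-admissible.

The \emph{centered color} of $a$ is $x=h(a+1)-\pi$. If $y$ is the centered color of $b$, then $h(a+1)(b+1)=xy/h+\pi(a+b+2)-\pi r/2$. Hence the kernel of the discrete Fourier transform is a cosine:
\begin{equation}\label{cos}
\rH(a,b):=(-1)^{a+b}[(a+1)(b+1)]=\frac{\epsilon}{\sin h}\cos\frac{xy}h .
\end{equation}

\subsection{The potential function of a tetrahedron}

Let $\Lambda(t)=-\int_0^t\log|2\sin u|\,du$ be the Lobachevsky function, and let $v_8=8\Lambda(\pi/4)$. We continue $\Lambda$ analytically from $(0,\pi)$ to the strip $0<\Re t<\pi$. For $x=(x_1,\dots,x_6)$, let $\tau_1,\dots,\tau_4$ and $\eta_1,\eta_2,\eta_3$ be the half-sums of $x$ over the triples and the quadruples, and put $\eta_4=0$. Define
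\begin{gather*}
\alpha_i=\frac\pi2-\xi-\tau_i,\qquad\beta_j=\xi+\eta_j,\\
F(x,\xi)=\sum_{i=1}^4\Lambda(\alpha_i)+\sum_{j=1}^4\Lambda(\beta_j)-\frac12\sum_{i,j=1}^4\Lambda(\alpha_i+\beta_j).
\end{gather*}
The eight numbers $\alpha_i,\beta_j$ determine $(x,\xi)$ and add up to $2\pi$. So the conditions $\alpha_i,\beta_j\geqslant0$ define a simplex $\mathcal B\subset\mathbb R^7$, whose center is $o=(0,\pi/4)$. The sixteen sums $\alpha_i+\beta_j$ fall into four groups, one for each triple. If the triple has entries $s,t,u$, its group is
\begin{equation}\label{group}
\frac{\pi+s+t-u}2,\quad\frac{\pi+s-t+u}2,\quad\frac{\pi-s+t+u}2,\quad\frac{\pi-s-t-u}2 .
\end{equation}
Each $\alpha_i$ and each $\beta_j$ occurs once in each group. For example, the group of $123$ is $\alpha_4+\beta_1$, $\alpha_3+\beta_2$, $\alpha_2+\beta_3$, $\alpha_1+\beta_4$.

Since $\Lambda''(\pi/4)=-1$ and $\Lambda''(\pi/2)=0$, up to terms of third order at $o$ we have
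\[
F=v_8-\frac12\sum_i\Big(\alpha_i-\frac\pi4\Big)^2-\frac12\sum_j\Big(\beta_j-\frac\pi4\Big)^2 .
\]
Thus for $x$ near $0\in\mathbb C^6$ the function $F(x,\cdot)$ has a unique critical point $\xi(x)$ near $\pi/4$. The function
\[
V(x)=F(x,\xi(x))
\]
is holomorphic, with $V(0)=v_8$, $dV(0)=0$ and $\Hess V(0)$ negative definite.

Call $x\in\mathbb R^6$ \emph{hyperideal} if $|s|+|t|+|u|\leqslant\pi$ for every triple. Recall from \cite[Section 2.1]{BY} that a deeply truncated tetrahedron of type $(I,J)$ is a truncated tetrahedron in which, for $i\in I$, the $i$-th edge is replaced by the intersection of the two truncating faces at its ends. It is determined by $(l_I,\theta_J)$, and it exists whenever these parameters are small and positive. Both $I=\emptyset$ and $J=\emptyset$ give truncated hyperideal tetrahedra.

\begin{theorem}\label{volume}
\leavevmode
\begin{enumerate}[(1)]
\item \emph{(\cite{MY,U,C}; see \cite[Section 3]{BY}.)} If $x$ is hyperideal, then the maximum of $F(x,\xi)$ over $(x,\xi)\in\mathcal B$ is the volume of the truncated hyperideal tetrahedron, possibly with ideal vertices, with dihedral angles $|x_k|$. For small $x$ this maximum is $V(x)$.
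\item \emph{(\cite[Theorem 3.5]{BY}.)} For a deeply truncated tetrahedron $\Delta$ with $(l_I,\theta_J)$ small,
\[
V(\ii l_I,\theta_J)=\Vol(\Delta)+\frac12\sum_{i\in I}\theta_il_i .
\]
By the Schl\"afli formula, the derivatives of this function in $l_i$ and $\theta_j$ are $\theta_i/2$ and $-l_j/2$.
\end{enumerate}
\end{theorem}

In the variables of \cite{BY}, the six arguments are $\pi+x_k$ and the summation variable is $2\pi-\xi$. By (1), \emph{$V$ is even in each variable}. So by (2), the map $l_I\mapsto\theta_I$ is a diffeomorphism near $0$ that preserves the sign of each coordinate. Since a compact polyhedron with non-obtuse dihedral angles is determined by its angles \cite{A}, a deeply truncated tetrahedron with small angles has small $l_I$.

\section{Asymptotic expansion of the state sums}

Consider $c$ tetrahedra whose edges are labeled by $\{1,\dots,n\}$, every label being used. Suppose that their $4c$ triples are matched in pairs carrying the same labels. Fix a partition $(I,J)$ of the labels, and fix parities for $a_1,\dots,a_n$ such that every triple has an even sum. Given colors $\mathbf b_I$ and $\mathbf a_J$, define
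\[
Z=\sum_{\mathbf a_I}e^{\ii R(x,y)/h}\prod_{i\in I}\rH(a_i,b_i)\prod_{s=1}^c\langle\mathbf a_{(s)}\rangle .
\]
The sum is over the colors of the given parities, $x_k$ and $y_i$ are the centered colors of $a_k$ and $b_i$, and $R=\frac12\sum_kP_kx_k^2+\frac12\sum_{i\in I}q_iy_i^2$ for fixed real numbers $P_k,q_i$. Put
\[
f(x,y)=\sum_{s=1}^cV(x_{(s)})+\ii R(x,y)-\ii\sum_{i\in I}x_iy_i .
\]
We regard $f$ as a function of $x_I$ with the parameter $z=(y_I,x_J)$. At the origin it has a critical point with $\Re\Hess_{x_I}f$ negative definite. So for small $z$ it has a unique critical point near $0$. Let $\Psi(z)$ be the critical value, and let
\[
D(z)=\det(-\Hess_{x_I}f)\prod_{s=1}^c\sqrt{-\det\G(\ii x_{(s)})}
\]
at that point. Roots of $-\det\G$ are taken positive at the origin. On symmetric matrices with positive definite real part, $\sqrt{\det}$ is the continuous branch that is positive on real matrices.

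\begin{proposition}\label{key}
Suppose that $z_k=\pm(w_k+\mu_kh)$ for each $k$, with $w_k$ real and $\mu_k\in\{1,-1\}$. Then, uniformly for small $w$,
\[
Z=\epsilon^{c+|I|}\Big(\frac{\sqrt2\,\pi}{r^{3/2}}\Big)^{c}\Big(\frac{r^{3/2}}{4\pi}\Big)^{|I|}\,\frac{e^{\sum_k\mu_k\partial_k\Psi(w)}}{\sqrt{D(w)}}\,e^{\frac r{2\pi}\Psi(w)}\err .
\]
\end{proposition}

If $w_k=|ha-\pi|$ and $\mu_k$ is the sign of $a-r/2$, then the centered color of $a$ is $\mu_k(w_k+\mu_kh)$, and that of $r-2-a$ is its negative. This is how the proposition will be applied. For its proof we need the following form of Laplace's method and the asymptotics of a single $6j$-symbol.

\subsection{Laplace's method for lattice sums}

\begin{lemma}\label{laplace}
Let $\phi(t,z)$ be holomorphic near the origin of $\mathbb C^d\times\mathbb C^m$, with $d_t\phi(0,0)=0$ and $\Re\Hess_t\phi(0,0)$ negative definite. Let $t(z)$ be the critical point of $\phi(\cdot,z)$ near $0$. Let $g_h=g+O(h)$ be holomorphic on a fixed neighborhood of the origin, and let $\lambda\in\{1,2\}$.

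For every small $\delta>0$ there are $\kappa>0$, a neighborhood $U$ of $0\in\mathbb C^m$ and holomorphic functions
\[
\mathcal A_h(z)=\frac{g(t(z),z)}{\sqrt{\det(-\Hess_t\phi(t(z),z))}}+O(h)
\]
on $U$ such that, uniformly over $z\in U$ and over the translates $\Gamma\subset\mathbb R^d$ of $(\lambda h\mathbb Z)^d$,
\[
\sum_{t\in\Gamma\cap[-\delta,\delta]^d}g_h(t,z)e^{\phi(t,z)/h}=\Big(\frac{\sqrt r}\lambda\Big)^d\mathcal A_h(z)e^{\phi(t(z),z)/h}+O\big(e^{(\Re\phi(0,0)-\kappa)/h}\big).
\]
\end{lemma}

\begin{proof}
Assume $\phi(0,0)=0$, and let $K=[-\delta,\delta]^d$. For small $\delta$ and $z$, on the region $|\Re t_k|,|\Im t_k|\leqslant2\delta$ we have $|\partial\phi/\partial t_k|\leqslant1$ and $\Re\Hess_t\phi\leqslant-2c_0$ for some $c_0>0$. Thus $\Re\phi(t,0)\leqslant-c_0|t|^2$ for real $t$. Fix $0<3\kappa<\min\{\delta,c_0\delta^2\}$. If $U$ is small, then $\Re\phi\leqslant\kappa$ at the real points of the region, and $\Re\phi\leqslant-2\kappa$ on a fixed complex neighborhood of $\partial K$.

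We first replace the sum by an integral, one variable at a time. Suppose that the variable $t_k$ runs over $a+\lambda h\mathbb Z$. Choose $t_\pm$ within $h$ of $\pm\delta$, midway between lattice points, so that $[t_-,t_+]$ and $[-\delta,\delta]$ contain the same lattice points. Let $C_\pm$ run from $t_-$ to $t_+$ along the upper and lower halves of the boundary of $[t_-,t_+]+\ii[-\delta,\delta]$. For $\psi=g_he^{\phi/h}$ the residue theorem gives
\[
\lambda h\sum_{t_k}\psi=\int_{t_-}^{t_+}\psi\,dt_k+\sum_\pm\int_{C_\pm}\frac{\psi\,dt_k}{e^{\mp2\pi\ii(t_k-a)/\lambda h}-1}.
\]
On $C_\pm$ the reciprocal of the denominator is $O(e^{-\pi|\Im t_k|/h})$. So the integrand is
\[
O\big(e^{(\Re\phi(\Re t,z)-2|\Im t_k|)/h}\big),
\]
which is $O(e^{-2\kappa/h})$ on both the horizontal and the vertical sides. Replacing $t_\pm$ by $\pm\delta$ costs no more. Hence the whole sum equals $(\lambda h)^{-d}\int_K\psi\,dt+O(e^{-\kappa/h})$.

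By Cauchy's theorem, again one variable at a time, translating $K$ by $t(z)$ changes the integral by integrals over sets within $|t(z)|$ of $\partial K$. These are $O(e^{-2\kappa/h})$ if $U$ is small. Since $2\pi/h=r$, the asserted formula holds with
\[
\mathcal A_h(z)=(2\pi h)^{-d/2}\int_Kg_h(t(z)+u,z)\,e^{(\phi(t(z)+u,z)-\phi(t(z),z))/h}\,du .
\]
This is holomorphic in $z$, and the exponent has real part at most $-c_0|u|^2/h$. Substitute $u=\sqrt h\,v$ and expand. The leading term is a Gaussian integral, the term of order $\sqrt h$ is odd in $v$ and integrates to zero, and the remainder is $O(h)$.
\end{proof}

\subsection{Growth of a quantum $6j$-symbol}

\begin{proposition}\label{one}
Let $\mathbf a$ be an $r$-admissible $6$-tuple with centered colors $x$.
\begin{enumerate}[(1)]
\item We have $|\langle\mathbf a\rangle|\leqslant r^{O(1)}e^{v_8/h}$. For each $\delta>0$ there is a $\kappa>0$ such that $\langle\mathbf a\rangle=O(e^{(v_8-\kappa)/h})$ whenever $\max|x_k|\geqslant\delta$.
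\item There are $\kappa>0$, a neighborhood $U$ of $0\in\mathbb C^6$ and holomorphic functions $\mathcal A_h=(-\det\G(\ii x))^{-1/4}+O(h)$ on $U$ such that, for $x\in U$,
\[
|\langle\mathbf a\rangle|=\frac{\sqrt2\,\pi}{r^{3/2}}\,\mathcal A_h(x)e^{V(x)/h}+O\big(e^{(v_8-\kappa)/h}\big).
\]
\item For small $x$ we have $\langle\mathbf a\rangle=\epsilon\,\omega_1\omega_2\omega_3\omega_4\,|\langle\mathbf a\rangle|$, where $\omega_i$ depends only on the colors of the $i$-th triple and $\omega_i^2=\epsilon$.
\end{enumerate}
\end{proposition}

The proof uses Lemmas \ref{factorial}, \ref{max} and \ref{gram}. Put $S(n)=\prod_{j=1}^n|2\sin jh|$.

\begin{lemma}\label{factorial}
There are constants $K_h>0$ and holomorphic functions $\Lambda_h$ on the strip $0<\Re t<\pi$, with $\Lambda_h=\Lambda+O(h^2)$ locally uniformly, such that
\[
S(n)=K_h\,e^{-\Lambda_h(h(n+\frac12))/h}\qquad\text{for }0\leqslant n<\frac{r-1}2 .
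\]
\end{lemma}

\begin{proof}
Define
\[
\Lambda_h(t)=\Lambda(t)+\frac12\int_0^\infty\frac{\sinh(\pi-2t)u}{\sinh\pi u}\Big(1-\frac{hu}{\sinh hu}\Big)\frac{du}{u^2}.
\]
The estimate holds because $0\leqslant1-v/\sinh v\leqslant v^2/6$. From $\Lambda''(t)=-\cot t=-2\int_0^\infty\frac{\sinh(\pi-2t)u}{\sinh\pi u}\,du$ and Taylor's series we get, for $h/2<t<\pi-h/2$,
\[
\Lambda\Big(t+\frac h2\Big)-\Lambda\Big(t-\frac h2\Big)-h\Lambda'(t)=\int_0^\infty\frac{\cosh(\pi-2t)u}{\sinh\pi u}\,\frac{\sinh hu-hu}{u^2}\,du .
\]
The integral term in $\Lambda_h$ contributes exactly the negative of this to $\Lambda_h(t+\frac h2)-\Lambda_h(t-\frac h2)$. That difference therefore equals $h\Lambda'(t)=-h\log(2\sin t)$. Now sum over $t=h,2h,\dots,nh$.
\end{proof}

\begin{lemma}\label{max}
On $\mathcal B$ we have $F\leqslant v_8$, with equality only at $o$.
\end{lemma}

\begin{proof}
For $x=0$ the function $F=4\Lambda(\xi)+4\Lambda(\frac\pi2-\xi)$ is strictly concave, and the claim is clear. Suppose that $x\neq0$ is hyperideal. By Theorem \ref{volume} (1) and the Schl\"afli formula, $\max_\xi F(\sigma x,\xi)$ is non-increasing in $\sigma\in[0,1]$. For small $\sigma>0$ it equals $V(\sigma x)<v_8$.

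Suppose now that $x$ is not hyperideal. Write $F=F_0+\sum_{i=1}^4\nu_i$, where $F_0=\sum\Lambda(\alpha_i)+\sum\Lambda(\beta_j)$ and $-2\nu_i$ is the sum of $\Lambda$ over the $i$-th group \eqref{group}. For $0\leqslant p\leqslant\pi$ put
\[
\Lambda^p(v)=\Lambda\Big(\frac{p+v}2\Big)+\Lambda\Big(\frac{p-v}2\Big).
\]
This function is even and $2\pi$-periodic, and its derivative $\frac12\log\big|\sin\frac{p-v}2/\sin\frac{p+v}2\big|$ is non-positive on $[0,\pi]$. So it is an increasing function of $\cos v$, strictly so if $0<p<\pi$.

The numbers \eqref{group} are non-negative on $\mathcal B$. Hence $|s|,|t|,|u|\leqslant\pi$ for every triple, and $|s|+|t|+|u|\leqslant\pi$ if $stu\geqslant0$. So some triple has $stu<0$. The product of $stu$ over the four triples is a square, so a second triple has $stu\leqslant0$. Order either of these triples so that $s\leqslant0$ and $tu\geqslant0$. Then $\cos(t-u)\geqslant\cos(t+u)$, and
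\[
-2\nu_i=\Lambda^{\pi+s}(t-u)-\Lambda^{\pi+s}(t+u)\geqslant0 .
\]
Therefore $F$ is at most the average of $F_0+2\nu_i$ over the other two triples. It remains to show that $F_0+2\nu_i<v_8$ away from $o$.

The function $F_0+2\nu_i$ is a sum of four terms $\Lambda(\alpha)+\Lambda(\beta)-\Lambda(p)$, where the four numbers $p=\alpha+\beta$ add up to $2\pi$. If $p\leqslant\pi$, such a term is at most
\[
\Lambda^p(0)-\Lambda(p)=2\Lambda\Big(\frac{\pi-p}2\Big).
\]
If all four $p$ are at most $\pi$, the strict concavity of $\Lambda$ on $[0,\frac\pi2]$ gives the bound $8\Lambda(\frac\pi4)=v_8$. Equality forces every $p=\frac\pi2$ and every $\alpha=\beta$, which is the point $o$. If one $p$ exceeds $\pi$, its term is, up to sign, the volume of an ideal tetrahedron, and so is at most $3\Lambda(\frac\pi3)$. The other three numbers $\frac{\pi-p}2$ then have mean greater than $\frac\pi3$, so by concavity their terms add up to at most $6\Lambda(\frac\pi3)$. Finally, $9\Lambda(\frac\pi3)<3.05<v_8$.
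\end{proof}

\begin{lemma}\label{gram}
At $\xi=\xi(x)$ we have $\displaystyle-\frac{\partial^2F}{\partial\xi^2}\prod_{j=1}^4\sin\beta_j=\frac12\sqrt{-\det\G(\ii x)}$.
\end{lemma}

\begin{proof}
By analyticity we may take $x$ real. Put $\psi(\xi)=\prod\sin\beta_j-\prod\sin\alpha_i$. Since $\partial F/\partial\xi=\log(\prod\sin\alpha_i/\prod\sin\beta_j)$, the point $\xi(x)$ is a zero of $\psi$, and the left hand side is $\psi'(\xi(x))$. Write $c_k=\cos x_k$, $s_k=\sin x_k$ and $X=\sum x_k=\sum\tau_i=\sum\eta_j$. When the two products are expanded into cosines, the terms in $4\xi$ cancel, leaving
\[
-8\psi=\Re\big(Ae^{\ii(2\xi+X)}\big)+2B,\qquad A=\sum_ie^{-2\ii\tau_i}+\sum_je^{-2\ii\eta_j},\qquad B=\sum_{k=1}^3s_ks_{k+3}.
\]
So $16\psi'^2=|A|^2-4B^2$ at a zero of $\psi$.

Now expand $|A|^2$. By \eqref{group}, the sixteen terms $\cos2(\eta_j-\tau_i)$ add up to $4\sum ccc$, summed over the triples. The twelve terms $\cos2(\tau_i-\tau_{i'})$ and $\cos2(\eta_j-\eta_{j'})$ form three groups, one for each quadruple. Each group consists of the cosines of the four signed sums of the quadruple with an even number of minus signs, up to overall sign, and adds up to $4(cccc+ssss)$. Thus $|A|^2=8+8\sum ccc+8\sum(cccc+ssss)$, while $B^2=\sum_{k=1}^3(1-c_k^2)(1-c_{k+3}^2)+2\sum ssss$. Hence
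\[
|A|^2-4B^2=-4\Big(1-\sum_{k=1}^6c_k^2+\sum_{k=1}^3c_k^2c_{k+3}^2-2\sum ccc-2\sum cccc\Big)=-4\det\G(\ii x).
\]
The sign of the root is fixed by $\psi'(\pi/4)=2$ at $x=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{one}]
We have $|[n]!|=S(n)/(2\sin h)^n$ and $S(n)S(r-1-n)=S(r-1)=r$. So the $k$-th term of \eqref{6j}, including the prefactor, has absolute value $\frac{2\sin h}r\,t_k$, where
\[
t_k=\frac{\prod_{i,j=1}^4S(Q_j-T_i)^{1/2}}{\prod_{i=1}^4S(k-T_i)\prod_{j=1}^4S(Q_j-k)} .
\]
Put $\xi=h(r-2-k)$. Then $\alpha_i=h(k-T_i+\frac12)$ and $\beta_j=h(Q_j-k)$, so $(x,\xi)\in\mathcal B$. Uniformly for $0\leqslant n<r$ we have $\log S(n)=-\Lambda(hn)/h+O(\log r)$ \cite[Lemma 3.1]{BDKY}, and shifting the argument of $\Lambda$ by $h/2$ changes its value by $O(h\log r)$. Hence
\begin{equation}\label{crude}
t_k\leqslant r^{O(1)}e^{F(x,\xi)/h}.
\end{equation}
Together with Lemma \ref{max} and the compactness of $\mathcal B$, this proves (1).

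Let $x$ be small. The factorials in the numerator of $\Theta_i^2$ and in the denominators of the sum then have arguments less than $r/2$, so they are positive. The numbers $k+1$ and $T_i+1$ lie between $r/2$ and $r$, where $[n]!$ has sign $(-1)^{n-(r-1)/2}$. So every term of the sum in \eqref{6j} has sign $\epsilon$, and so does $(\ii^{-T_i}\Theta_i)^2$. This proves (3), and shows that $|\langle\mathbf a\rangle|=\frac{2\sin h}r\sum_kt_k$.

By \eqref{crude} and Lemma \ref{max}, the terms with $|\xi-\frac\pi4|>\delta$ contribute $O(e^{(v_8-\kappa)/h})$ for some $\kappa>0$. In the remaining terms we apply Lemma \ref{factorial}. The constants $K_h$ cancel, and
\[
h\log t_k=\sum_i\Lambda_h(\alpha_i)+\sum_j\Lambda_h\Big(\beta_j+\frac h2\Big)-\frac12\sum_{i,j}\Lambda_h(\alpha_i+\beta_j).
\]
Thus $t_k=g_he^{F/h}$, where $g_h=\prod_j(2\sin\beta_j)^{-1/2}+O(h)$ is holomorphic in $(x,\xi)$ near $o$. Apply Lemma \ref{laplace} with $t=\xi-\frac\pi4$, $z=x$ and $\lambda=1$. By Lemma \ref{gram}, the coefficient of $e^{V(x)/h}$ in $\sum_kt_k$ is $\sqrt{r/8}\,\big((-\det\G(\ii x))^{-1/4}+O(h)\big)$. Multiplying by $\frac{2\sin h}r=\frac{4\pi}{r^2}(1+O(h^2))$ gives (2).
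\end{proof}

\subsection{Proof of Proposition \ref{key}}

Fix a small $\delta>0$, and let $z$ be small. By Proposition \ref{one} (1), the terms of $Z$ with some $|x_i|>\delta$ contribute $O(e^{(cv_8-\kappa)/h})$ for some $\kappa>0$. The other terms are all $r$-admissible, and their $x_I$ runs over the points of a translate of $(2h\mathbb Z)^I$ in $[-\delta,\delta]^I$. Since the triples are matched in pairs, Proposition \ref{one} (3) shows that the product of the $6j$-symbols has sign $\epsilon^{c+2c}=\epsilon^c$. By Proposition \ref{one} (2) and \eqref{cos}, after decreasing $\kappa$,
\[
Z=\frac{\epsilon^{c+|I|}}{(2\sin h)^{|I|}}\Big(\frac{\sqrt2\,\pi}{r^{3/2}}\Big)^c\sum_{\pm}\ \sum_{x_I}e^{f(x,\pm y)/h}\prod_{s=1}^c\mathcal A_h(x_{(s)})+O\big(e^{(cv_8-\kappa)/h}\big),
\]
where the outer sum is over the $2^{|I|}$ choices of signs of the $y_i$. Apply Lemma \ref{laplace} with $\lambda=2$ to each inner sum.

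Because $V$, $R$ and $\det\G$ are even in each variable, $f$ is unchanged when one $x_j$, $j\in J$, or one pair $(x_i,y_i)$, $i\in I$, changes sign. So $\Psi$ and $\sqrt D$ are even in each $z_k$, and all the inner sums have the same leading term $(\sqrt r/2)^{|I|}e^{\Psi(z)/h}/\sqrt{D(z)}$. Since $\Psi(0)=cv_8$, the exponentially small errors are negligible against this term when $z$ is small. Also $\sqrt r/(2\sin h)=\frac{r^{3/2}}{4\pi}(1+O(h^2))$. Finally, evenness and Taylor's formula give
\[
\Psi(z)=\Psi(w+h\mu)=\Psi(w)+h\sum_k\mu_k\partial_k\Psi(w)+O(h^2),\qquad D(z)=D(w)(1+O(h)).
\]
This completes the proof. \qed

\section{Asymptotic expansion of the relative Reshetikhin-Turaev invariants}

\subsection{Fundamental shadow links}

We recall the setting of \cite[Sections 1.2, 1.3, 2.2 and 2.4]{WY2}. Glue $c$ truncated tetrahedra along their triangles of truncation and take the orientable double. The edges form a fundamental shadow link $L_1\cup\dots\cup L_n$ in $\#^{c+1}(S^2\times S^1)$. Giving the edges on $L_k$ a small dihedral angle $x_k>0$ defines a cone metric. For the meridian $u_k$ and the preferred longitude $v_k$ it has
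\begin{equation}\label{uv}
\rH(u_k)=2\ii x_k,\qquad\rH(v_k)=-l_k+\ii\iota_kx_k ,
\end{equation}
where $l_k$ is the total length of the edges on $L_k$ and the integers $\iota_k$ depend on the gluing.

Let $\lambda_k=p_ku_k+v_k$ be the framing of $L_k$, and put $P_k=p_k+\iota_k/2$. A change-of-pair operation performs surgery on $L_i$ for $i\in I$, and replaces $L_i$ by its meridian circle with a framing $q_i$. The resulting pair $(M,L)$ has the same complement, and
\[
m_i=\lambda_i,\quad\gamma_i=-u_i+q_i\lambda_i\quad(i\in I),\qquad m_j=u_j,\quad\gamma_j=\lambda_j\quad(j\in J).
\]
For even colors, Costantino's formula for fundamental shadow links and the definition of the invariant give
\begin{multline}\label{RT}
\mathrm{RT}_r(M,L,(\mathbf b_I,\mathbf a_J))=C_0\Big(\frac{2\sin h}{\sqrt r}\Big)^{|I|-c}\sum_{\mathbf a_I\text{ even}}\ \prod_{i\in I}e^{\frac{\ii h}2q_ib_i(b_i+2)}\rH(a_i,b_i)\\
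\times\prod_{k=1}^n(-1)^{\frac{\iota_ka_k}2}e^{\frac{\ii h}2P_ka_k(a_k+2)}\prod_{s=1}^c\langle\mathbf a_{(s)}\rangle ,
\end{multline}
where $|C_0|=1$ and $C_0$ is independent of the colors. An odd color $a$ may be replaced by the even color $r-2-a$ without changing the invariant \cite[Lemma 6.3 (iii)]{BHMV}.

Near the complete structure, the $\rH(u_k)$ are holomorphic coordinates on the deformation space \cite{NZ}. For small $\theta$, the cone manifold $M_\theta$, which is unique by \cite{Ko}, is the solution of $\rH(m_k)=\ii\theta_k$ in these coordinates. Let $\Phi$ be the Neumann-Zagier potential. It satisfies $\partial\Phi/\partial\rH(u_k)=\rH(v_k)/2$ and $\Phi(0)=\ii(2cv_8+\ii\CS_0)$, where $\CS_0\in\mathbb R$ is the Chern-Simons invariant of the complete structure. By \cite[Section 2.2]{WY2},
\begin{equation}\label{VCS}
\Vol(M_\theta)+\ii\CS(M_\theta)=\frac\Phi\ii+\sum_{k=1}^n\Big(-\frac{\rH(u_k)\rH(v_k)}{4\ii}+\frac{\theta_k\rH(\gamma_k)}4\Big).
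\end{equation}

\subsection{Proof of Theorem \ref{main1}}

We have $ha(a+2)=x^2/h+2\pi a+\text{const}$, and $e^{\ii\pi P_ka}=(-1)^{\iota_ka/2}$ for even $a$. So the framing factors in \eqref{RT} multiply to $e^{\ii R/h}$ times a constant of norm $1$. Proposition \ref{key}, with $w=\theta/2$, gives
\begin{equation}\label{RT2}
\mathrm{RT}_r=C_1\frac{e^{\sum_k\mu_k\partial_k\Psi(w)}}{\sqrt{2^{3c}D(w)}}\,e^{\frac r{2\pi}\Psi(w)}\err ,
\end{equation}
where $|C_1|=1$ and $C_1$ is independent of the colors. Since the proposition allows either sign of $z_k$, this holds for odd colors as well.

Use $x_k=\rH(u_k)/2\ii$ as coordinates. By \eqref{uv} and Theorem \ref{volume},
\[
\rH(v_k)=2\frac{\partial}{\partial x_k}\sum_sV(x_{(s)})+\ii\iota_kx_k
\]
for small positive $x$, and hence for all small complex $x$. Consequently
\begin{gather*}
\frac\Phi\ii=2\sum_sV(x_{(s)})+\frac\ii2\sum_k\iota_kx_k^2+\ii\CS_0,\\
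\frac{\partial f}{\partial x_i}=\frac{\rH(m_i)}2-\ii y_i\quad(i\in I),\qquad\frac{\partial f}{\partial x_j}=\frac{\rH(\gamma_j)}2\quad(j\in J).
\end{gather*}
For the parameter $(y_I,x_J)=\theta/2$, the critical point of $f$ is therefore the structure $M_\theta$. We evaluate the three terms of \eqref{RT2} there.

The $k$-th summand in \eqref{VCS} equals $\ii p_kx_k^2$ for $k\in J$, and $\ii p_kx_k^2+\ii q_ky_k^2-2\ii x_ky_k$ for $k\in I$. Hence
\[
\Vol(M_\theta)+\ii\CS(M_\theta)=2\Psi(w)+\ii\CS_0 .
\]
Next, $\partial f/\partial y_i=\ii q_iy_i-\ii x_i=\rH(\gamma_i)/2$. So $\partial_k\Psi(w)=\rH(\gamma_k)/2$ for every $k$. Finally,
\[
-\Hess_{x_I}f=-\ii\Big(\frac{\partial\rH(m_i)}{\partial\rH(u_{i'})}\Big)_{i,i'\in I},
\]
and $m_j=u_j$ for $j\in J$. So $2^{3c}D(w)=\pm\ii^{|I|+c}\,\T_{(M\setminus L,\mathbf m)}([\rho])$ by Theorem \ref{torsion} (1). Substituting these three identities into \eqref{RT2} proves the theorem. \qed

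\section{Asymptotic expansion of the relative Turaev-Viro invariants}\label{secTV}

If the triangulation has $c$ tetrahedra, then $\chi=|E|-c$, and by definition \cite{Y}
\[
\mathrm{TV}_r(N,E,\mathbf b)=\sum_{\mathbf a}\prod_{i\in E}\rH(a_i,b_i)\prod_{s=1}^c\langle\mathbf a_{(s)}\rangle .
\]
Here the triples are the faces, which are glued in pairs.

\begin{proof}[Proof of Theorem \ref{main2}]
The allowed parities of $\mathbf a$ are the mod $2$ two-cycles of the dual spine. So the invariant is a sum of $2^{\operatorname{rank}\rH_2(N;\mathbb Z_2)}$ state sums $Z$, each with $I=E$ and $R=0$. Apply Proposition \ref{key} with $w=\theta/2$.

The dihedral angles of $N_\theta$ are small, and hence so are its edge lengths $l$. By Theorem \ref{volume} (2), at $x=-\ii l$ the function $\sum_sV(x_{(s)})$ has value $\Vol(N_\theta)+\frac12\sum\theta_kl_k$ and derivative $\ii\theta_k/2$ in $x_k$. So $x=-\ii l$ is the critical point of $f$, and
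\[
\Psi(w)=\Vol(N_\theta),\qquad\partial_k\Psi(w)=-\ii x_k=-l_k,\qquad-\Hess f=\frac12\Big(\frac{\partial\theta_k}{\partial l_{k'}}\Big).
\]
This matrix is real and positive definite, so $\sqrt{D(w)}>0$. By Theorem \ref{torsion} (2), $2^{3c}D(w)=|\T_{(M,\mathbf m)}([\rho])|$. The theorem follows, since $2^{3/2}\cdot\sqrt2\,\pi=4\pi$.
\end{proof}

In \cite{WY} the formula has the phase $\zeta=(-1)^{|E|+\chi(\frac r2-\frac14)}$ and the denominator $\sqrt{\pm\T}$. Theorem \ref{torsion} (2) gives $\T=\pm\ii^\chi|\T|$, and $\zeta^2=\pm\ii^\chi$. So $\zeta\epsilon^\chi\sqrt{|\T|}$ is a square root of $\pm\T$, and with this choice the two formulas are the same.

\section{Asymptotic expansion of the discrete Fourier transforms of quantum $6j$-symbols}

By definition \cite{BY},
\[
\widehat{\mathrm Y}_r(\mathbf b_I;\mathbf a_J)=\sum_{\mathbf a_I}\prod_{i\in I}\rH(a_i,b_i)\,\langle\mathbf a\rangle^2 .
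\]

\begin{proof}[Proof of Theorem \ref{main3}]
This is a sum of $n(\mathbf a_J)$ state sums $Z$, each with $R=0$ and with two copies of the same tetrahedron. Thus $c=2$ and $f=2V(x)-\ii\sum_{i\in I}x_iy_i$. Apply Proposition \ref{key} with $w=\theta$. By Theorem \ref{volume} (2), the critical point is $x_I=-\ii l_I$, and
\[
\Psi(w)=2\Vol(\Delta_\theta),\qquad\partial_k\Psi(w)=-l_k,\qquad D(w)=-\det\Big(\frac{\partial\theta_i}{\partial l_{i'}}\Big)_{i,i'\in I}\det\G(l_I,\ii\theta_J).
\]
As in Section \ref{secTV}, $\sqrt{D(w)}>0$. The constant in Proposition \ref{key} is $\epsilon^{|I|}\,2\pi^2(4\pi)^{-|I|}r^{(3|I|-6)/2}$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{A} E. M. Andreev, \emph{On convex polyhedra in Lobachevskii spaces}, Math. USSR-Sb. 10 (1970), 413--440.

\bibitem{BDKY} G. Belletti, R. Detcherry, E. Kalfagianni and T. Yang, \emph{Growth of quantum $6j$-symbols and applications to the Volume Conjecture}, J. Differential Geom. 120 (2022); arXiv:1807.03327.

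\bibitem{BY} G. Belletti and T. Yang, \emph{Discrete Fourier transforms, quantum $6j$-symbols and deeply truncated tetrahedra}, arXiv:2009.03684.

\bibitem{BHMV} C. Blanchet, N. Habegger, G. Masbaum and P. Vogel, \emph{Three-manifold invariants derived from the Kauffman bracket}, Topology 31 (1992), 685--699.

\bibitem{CM} Q. Chen and J. Murakami, \emph{Asymptotics of quantum $6j$ symbols}, J. Differential Geom. 123 (2023), 1--20.

\bibitem{CY} Q. Chen and T. Yang, \emph{Volume conjectures for the Reshetikhin-Turaev and the Turaev-Viro invariants}, Quantum Topol. 9 (2018), 419--460.

\bibitem{C} F. Costantino, \emph{$6j$-symbols, hyperbolic structures and the volume conjecture}, Geom. Topol. 11 (2007), 1831--1854.

\bibitem{F} L. D. Faddeev, \emph{Discrete Heisenberg-Weyl group and modular group}, Lett. Math. Phys. 34 (1995), 249--254.

\bibitem{GRY} D. Gang, M. Romo and M. Yamazaki, \emph{All-order volume conjecture for closed $3$-manifolds from complex Chern-Simons theory}, Comm. Math. Phys. 359 (2018), 915--936.

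\bibitem{K} R. Kashaev, \emph{The hyperbolic volume of knots from the quantum dilogarithm}, Lett. Math. Phys. 39 (1997), 269--275.

\bibitem{Ko} S. Kojima, \emph{Deformations of hyperbolic $3$-cone-manifolds}, J. Differential Geom. 49 (1998), 469--516.

\bibitem{MWYY} Y. Meng, B. Wu, T. Yang and Y. Yang, \emph{On the Volume Conjectures for Dehn-filled $3$-manifolds along fundamental shadow link complements with big volume}, arXiv:2611.08517.

\bibitem{MM} H. Murakami and J. Murakami, \emph{The colored Jones polynomials and the simplicial volume of a knot}, Acta Math. 186 (2001), 85--104.

\bibitem{MY} J. Murakami and M. Yano, \emph{On the volume of a hyperbolic and spherical tetrahedron}, Comm. Anal. Geom. 13 (2005), 379--400.

\bibitem{NZ} W. Neumann and D. Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology 24 (1985), 307--332.

\bibitem{O} T. Ohtsuki, \emph{On the asymptotic expansion of the quantum $\mathrm{SU}(2)$ invariant at $q=\exp(4\pi\sqrt{-1}/N)$ for closed hyperbolic $3$-manifolds obtained by integral surgery along the figure-eight knot}, Algebr. Geom. Topol. 18 (2018), 4187--4274.

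\bibitem{PW} T. Pandey and K. H. Wong, \emph{On the asymptotic expansion for the relative Reshetikhin-Turaev invariants of fundamental shadow link pairs}, arXiv:2105.08805.

\bibitem{P} J. Porti, \emph{Torsion de Reidemeister pour les vari\'et\'es hyperboliques}, Mem. Amer. Math. Soc. 128 (1997), no. 612.

\bibitem{S} C. Shen, \emph{The Chen-Yang volume conjecture for long integral fillings of fundamental shadow links}, arXiv:2609.11839.

\bibitem{U} A. Ushijima, \emph{A volume formula for generalised hyperbolic tetrahedra}, in Non-Euclidean Geometries, Springer, 2006, 249--265.

\bibitem{WY} K. H. Wong and T. Yang, \emph{Computation of leading coefficients in asymptotics of relative quantum invariants}, arXiv:2103.15056.

\bibitem{WY2} K. H. Wong and T. Yang, \emph{Relative Reshetikhin-Turaev invariants, hyperbolic cone metrics and discrete Fourier transforms I}, Comm. Math. Phys. 400 (2023); arXiv:2008.05045.

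\bibitem{WY3} K. H. Wong and T. Yang, \emph{Adjoint twisted Reidemeister torsion and Gram matrices}, Adv. Math. 438 (2024); arXiv:2103.04254.

\bibitem{Y} T. Yang, \emph{A relative version of the Turaev-Viro invariants and the volume of hyperbolic polyhedral $3$-manifolds}, J. Topol. 16 (2023); arXiv:2009.04813.

\end{thebibliography}

\end{document}
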